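\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spr}[2]{\langle #1,#2\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\begin{document}

\title[Limit-periodic Schr\"odinger operators]{A sharp criterion for absolutely continuous spectrum of limit-periodic Schr\"odinger operators}
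\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a limit-periodic potential on $\Z^d$ whose periodic components have sizes $\eps_j=O(P_j^{-3})$, where $P_j$ are the volumes of the period cells. Under a mild condition on the shape of the cells, we prove that the spectrum is purely absolutely continuous if $\sum_jP_j^{-1}\log(1/\eps_{j+1})=\infty$. This divergence condition is sharp in every dimension, and for $d\ge2$ the volume cannot be replaced by the diameter.

The key estimate is a bound on the variation of the Floquet eigenprojections which is polynomial in the period and independent of the potential.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and let $H=\Delta+V$ act on $\ell^2(\Z^d)$, where $V$ is a bounded real potential and
\be
 \Delta\psi(n)=\sum_{|e|=1}\psi(n+e),\qquad |x|=|x_1|+\dots+|x_d|.
\ee
We call $V$ $p$-periodic if $V(n+p_ke_k)=V(n)$ for all $n$ and $k=1,\dots,d$. Periods $p^1,p^2,\dots$ are \emph{increasing} if $p^j_k$ divides $p^{j+1}_k$ and $p^j\neq p^{j+1}$. The volumes $P_j=p^j_1\cdots p^j_d$ then satisfy $P_{j+1}\ge2P_j$. The limit-periodic potentials are the uniformly convergent sums
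\be\label{eq:V}
 V=V^1+V^2+\dots,\qquad V^j\text{ real and $p^j$-periodic}.
\ee
We call the periods \emph{balanced} if, for each $k$, either $p^j_k$ is bounded in $j$ or $\sum_j(\log P_j)/p^j_k<\infty$. This is automatic for $d=1$, and it holds whenever $\min_kp^j_k\ge(\log P_j)^3$ for large $j$.

Our main result is the following.

\begin{theorem}\label{thm:ac}
Let $d\ge1$, let $p^j$ be increasing periods, and let $\eps_j>0$ be nonincreasing with $\eps_j=O(P_j^{-3})$. Let $V$ be given by \eqref{eq:V} with $\|V^j\|_\infty=O(\eps_j)$. Assume one of the following.
\begin{enumerate}
 \item[(a)] The periods are balanced and
 \be\label{eq:div}
  \sum_{j}\frac{\log(1/\eps_{j+1})}{P_j}=\infty.
 \ee
 \item[(b)] The periods are arbitrary and
 \[
 \limsup_{j\to\infty}\frac{\log(1/\eps_{j+1})}{P_j}>6\log(4d+2\|V\|_\infty+1).
 \]
\end{enumerate}
Then $\Delta+V$ has purely absolutely continuous spectrum.
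\end{theorem}

No smallness of $V$ is required. For example, (a) allows $\eps_j=\exp(-cP_j/j)$ with any $c>0$.

Kr\"uger \cite{kr} proved that in every dimension some sequence $\eps_j$ forces purely absolutely continuous spectrum. Following the constants through his proof leads to $\eps_j=\exp(-CP_j^2\log^2P_j)$, and we know of no later improvement for $d\ge2$. For high energies on $L^2(\R^2)$, see Karpeshina and Lee \cite{kl}.

In dimension one, the subject goes back to Avron and Simon \cite{as}; see \cite{df} for a survey. The classical condition of Pastur and Tkachenko \cite{pt}, treated on $\Z$ by Egorova \cite{eg}, is $\eps_j=O(\E^{-\eta P_j})$ for every $\eta$. The best result known to us is due to Gomez Solis \cite{gs}. It covers Jacobi matrices and allows $\eps_{j+1}=o(P_{j+1}^{-3}\E^{-\eta P_j})$ with $\eta$ large in terms of $\|V\|_\infty$. The idea of making the condition exponential in $P_j$ but only polynomial in $P_{j+1}$ comes from Han and Gomez Solis \cite{hg}. Condition (a) allows every $\eta>0$ as well as subexponential rates, so it improves on these results for Schr\"odinger operators even when $d=1$. Some bound on $\eps_j$ in terms of $P_j$ is needed, since generic limit-periodic potentials on $\Z$ satisfy \eqref{eq:div} and have singular continuous spectrum \cite{av,dg}.

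The proof also gives ballistic transport. Let $X_k$ be multiplication by $n_k$.

\begin{theorem}\label{thm:ball}
Let $V$ be as in Theorem~\ref{thm:ac}. There are bounded self-adjoint operators $Q_1,\dots,Q_d$ with $\bigcap_k\ker Q_k=\{0\}$ such that
$t^{-1}\E^{\I tH}X_k\E^{-\I tH}\psi\to Q_k\psi$ as $t\to\infty$ for all $\psi$ in the domain of $X_k$.
\end{theorem}

For $d=1$ and exponential rates this is proved in \cite{fi,hg}. The next theorem shows that \eqref{eq:div} cannot be weakened in any dimension.

\begin{theorem}\label{thm:sharp}
Let $d\ge1$ and consider the balanced periods $p^j=(2^j,8,\dots,8)$. Let $\eps_j>0$ be any nonincreasing sequence for which the series in \eqref{eq:div} converges. Then there is a potential \eqref{eq:V} with $\|V^j\|_\infty=O(\eps_j)$ such that $0$ is an eigenvalue of $\Delta+V$.
\end{theorem}

For $d=1$, P\"oschel \cite{po} obtains pure point spectrum under a convergence condition of this type, and we claim no novelty in that case. One might still hope that for cubic cells the side length, rather than the volume, is the relevant scale. This is false.

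\begin{theorem}\label{thm:cubic}
Let $d\ge2$, $\alpha<2$ and $p^j=(2^j,\dots,2^j)$. There is a potential \eqref{eq:V} with $\|V^j\|_\infty=O(\exp(-2^{\alpha j}))$ such that $0$ is an eigenvalue of $\Delta+V$.
\end{theorem}

So the Pastur--Tkachenko theorem, read with the side length as the period, fails for all $d\ge2$. For these periods and $d=2$, the rate $\exp(-P_j^\beta)$ forces purely absolutely continuous spectrum exactly when $\beta\ge1$. The volume also appears in the theorem of Gordon and Nemirovski \cite{gn} on absence of eigenvalues.

We do not decide the rates $\exp(-2^{\alpha j})$ with $2\le\alpha<d$ for cubic periods in $d\ge3$, nor whether \eqref{eq:div} suffices for unbalanced periods. Unlike \cite{kr}, we do not construct limit-periodic generalized eigenfunctions.

We now fix notation for a single periodic operator. In Sections~\ref{sec:var}--\ref{sec:ac} we allow $V$ to take values in the Hermitian $N\times N$ matrices, and we put $P=Np_1\cdots p_d$. The torus $\T^d=(\R/2\pi\Z)^d$ carries normalized measure. The Floquet fibers of $H$ are
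\be
 H(\theta)=\sum_{k=1}^d(\E^{\I\theta_k}T_k+\E^{-\I\theta_k}T_k^*)+V,\qquad\theta\in\T^d,
\ee
where $T_k$ is the shift by $e_k$ on the $P$-dimensional space of $p$-periodic functions. Every bounded $p$-periodic operator $A$ has fibers $A(\theta)$, and
\be\label{eq:fiber}
 \spr{\varphi}{A\varphi}=\int\spr{\varphi}{A(\theta)\varphi}\,d\theta .
\ee
Here and below, $\varphi$ denotes an arbitrary vector of the standard basis, or its periodization. The operator $J_k=\I[H,X_k]$ has norm $2$ and fibers $\partial_kH(\theta)$.

Write $H(\theta)=\sum_\ell E_\ell\Pi_\ell$ with distinct eigenvalues $E_\ell$. Outside a proper analytic subset of $\T^d$, the $E_\ell$ and $\Pi_\ell$ are locally analytic, and $\partial_kE_\ell=\tr(J_k\Pi_\ell)/\tr\Pi_\ell$. Call a line parallel to an axis \emph{good} if it is not contained in this subset. Almost all such lines are good. By Rellich's theorem \cite[Chapter~II]{ka}, $E_\ell$ and $\Pi_\ell$, and hence $\nabla E_\ell$, continue analytically along the whole of a good line. Define
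\be
 Q_k(\theta)=\sum_\ell(\partial_kE_\ell)\Pi_\ell,\qquad K_k(\theta)=\sum_\ell(\partial_k\Pi_\ell)\Pi_\ell.
\ee
These are the asymptotic velocity of Asch and Knauf \cite{ak} and Kato's generator of parallel transport. The $Q_k$ commute with each other and with $H$. Differentiating $\Pi_\ell\Pi_m=\delta_{\ell m}\Pi_\ell$ gives $\partial_k\Pi_\ell=[K_k,\Pi_\ell]$, and therefore
\be\label{eq:JQK}
 J_k=Q_k+[K_k,H].
\ee
The following theorem replaces the lower bounds on eigenvalue gaps used in \cite{kr}. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms.

\begin{theorem}\label{thm:var}
For every $p$-periodic $V$ and all $k,k'$, the following hold.
\begin{enumerate}
 \item $\int\|K_k\|_1\,d\theta\le P^2$.
 \item $\int\sum_\ell|\partial_kf(\partial_{k'}E_\ell)|\,d\theta\le P^2\int_{-2}^2|f'|$ for $f\in C^1(\R)$.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{sec:var} and apply it to periodic operators in Section~\ref{sec:per}. In Section~\ref{sec:ac}, the polynomial bound on $\eps_j$ shows that states of nonzero velocity are absolutely continuous, and (a) or (b) excludes states of velocity zero. Sections~\ref{sec:sharp} and \ref{sec:cubic} contain the two constructions of eigenvalues.

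\section{Variation of the eigenprojections}\label{sec:var}

Fix a good line in direction $k$, parametrized by $t=\theta_k$. Let $r_m$ be the number of $\ell$ for which $\Pi_\ell$ has rank $m$, so that $\sum_mmr_m=P$.

\begin{lemma}\label{lem:count}
Let $B(t)$ be a matrix trigonometric polynomial of degree at most one, such that no $\tr(B\Pi_\ell)$ vanishes identically. Then at most $2r_mP$ pairs $(t,\ell)$ satisfy $0\le t<2\pi$, $\tr\Pi_\ell=m$ and $\tr(B(t)\Pi_\ell(t))=0$.
\end{lemma}

\begin{proof}
Put $z=\E^{\I t}$ and take the square-free factorization $\det(E-H)=\prod_mF_m^m$ in $\C[z,z^{-1}][E]$, with $F_m$ monic in $E$. The roots of $F_m$ are the $E_\ell$ with $\tr\Pi_\ell=m$. Consider
\[
 R=\prod_{\tr\Pi_\ell=m}\tr\Big(B\prod_{\ell'\neq\ell}(H-E_{\ell'})\Big)
  =\prod_{\tr\Pi_\ell=m}\Big(\tr(B\Pi_\ell)\prod_{\ell'\ne\ell}(E_\ell-E_{\ell'})\Big).
\]
The first expression is symmetric in the roots of each $F_{m'}$, so $R$ is a Laurent polynomial in $z$. For complex $z$, these roots and the entries of $H$ and $B$ are $O(|z|+|z|^{-1})$. Hence $R$ has degree at most $r_mP$ in $z$ and in $z^{-1}$. The second expression shows that $R\not\equiv0$ and that every pair in question contributes to the order of a zero of $R$.
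\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
It suffices to prove both bounds on each good line.

(i) For $\tr\Pi_\ell=m$, the curve $m^{-1/2}\Pi_\ell(t)$ lies on the Hilbert--Schmidt unit sphere of the Hermitian matrices. By Crofton's formula, the length of a spherical curve is $\pi$ times the mean number of its intersections with a random hyperplane through the origin. Lemma~\ref{lem:count} with constant $B$ thus gives
\[
 \sum_{\tr\Pi_\ell=m}\int_0^{2\pi}m^{-1/2}\|\Pi_\ell'\|_2\,dt\le2\pi r_mP.
\]
Now use $\|\Pi_\ell'\Pi_\ell\|_1\le m^{1/2}\|\Pi_\ell'\|_2$ and sum over $m$.

(ii) Apply Lemma~\ref{lem:count} to $B=J_{k'}-c$. For all but finitely many $c$, at most $2P^2$ pairs $(t,\ell)$ satisfy $\partial_{k'}E_\ell=c$, and none do if $|c|>2$. The claim follows by changing variables.
\end{proof}

\section{Fast and slow states of a periodic operator}\label{sec:per}

In this section, $H$ is $p$-periodic.

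\begin{proposition}\label{prop:fast}
Let $f:\R\to[0,1]$ be monotone and Lipschitz.
\begin{enumerate}
 \item For $t>0$, we have
 $\big\|\big(\frac1t\int_0^t\E^{\I sH}J_k\E^{-\I sH}ds-Q_k\big)\varphi\big\|^2\le8P^2/t$.
 \item If $\tilde H=H+W$ with a $p$-periodic potential $W$, then
 \[
  \int\|f(Q_k)-f(\tilde Q_k)\|_2^2\,d\theta\le4\Lip(f)P^2\|W\|_\infty.
 \]
 \item If $f$ is smooth and vanishes near $0$, then the spectral measure $\mu$ of $H$ for $f(Q_k)\varphi$ satisfies
 $|\int g'\,d\mu|\le C_fP^2\|g\|_\infty$ for all $g\in C^1(\R)$. In particular, $\mu$ is absolutely continuous.
\end{enumerate}
\end{proposition}

Part (i) shows that $Q_k$ does not depend on the period used to define it. We drop the index $k$ in the proof.

\begin{proof}[Proof of Proposition~\ref{prop:fast} (i), (ii)]
By \eqref{eq:JQK}, the operator in (i) has fibers $\I t^{-1}(\E^{\I tH}K\E^{-\I tH}-K)$. Their norm is at most $\min(4,2\|K\|/t)$, so (i) follows from \eqref{eq:fiber} and Theorem~\ref{thm:var}.

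As $J$ does not depend on the potential, $Q-\tilde Q=[\tilde K,\tilde H]-[K,H]$ in each fiber. Since $f(Q)$ commutes with $H$ and $f(\tilde Q)$ with $\tilde H$, we get
\[
 \tr\big((f(Q)-f(\tilde Q))(Q-\tilde Q)\big)=\tr(f(Q)[\tilde K,W])-\tr(f(\tilde Q)[K,W]).
\]
The right side has modulus at most $2\|W\|_\infty(\|K\|_1+\|\tilde K\|_1)$. In eigenbases $u_a$ of $Q$ and $\tilde u_b$ of $\tilde Q$, with eigenvalues $v_a$ and $\tilde v_b$, the left side is
\[
 \sum_{a,b}(f(v_a)-f(\tilde v_b))(v_a-\tilde v_b)|\spr{u_a}{\tilde u_b}|^2.
\]
By monotonicity, its modulus is at least $\|f(Q)-f(\tilde Q)\|_2^2/\Lip(f)$. Integration gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fast} (iii)]
Put $h(v)=f(v)^2/v$, $v_\ell=\partial E_\ell$ and $w_\ell=\spr{\varphi}{\Pi_\ell\varphi}\in[0,1]$. The function $\sum_\ell g(E_\ell)h(v_\ell)w_\ell$ is periodic and $C^1$ on good lines, so
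\[
 \int g'\,d\mu=\int\sum_\ell\partial\big(g(E_\ell)\big)\,h(v_\ell)w_\ell\,d\theta
 =-\int\sum_\ell g(E_\ell)\,\partial\big(h(v_\ell)w_\ell\big)\,d\theta.
\]
We have $\sum_\ell|\partial w_\ell|=\sum_\ell|\spr{\varphi}{[K,\Pi_\ell]\varphi}|\le2\|K\|$. Now apply both parts of Theorem~\ref{thm:var}.
\end{proof}

We turn to slow states. Fix a smooth $\chi:\R\to[0,1]$, supported in $[-1,1]$ and monotone on each half-line, with $\chi(0)=1$. For $\gamma>0$ put $\chi_\gamma(v)=\prod_k\chi(v_k/\gamma)$. Define the closed set of \emph{flat energies}
\be
 \mathcal F(\gamma)=\Big\{E\in\R:\ |\{\theta:\dist(E,\sigma(H(\theta)))\le2\gamma\}|\ge\tfrac12P^{-3d}\Big\}.
\ee
For nonreal $z$, let
\be
 L(z)=\frac1P\int\log|\det(H(\theta)-z)|\,d\theta.
\ee
This is the mean diagonal entry of $\log|H-z|$, so it is also independent of the chosen period. The determinant is a Laurent polynomial in $\E^{\I\theta_1}$ whose leading coefficient $\det T_1$ has modulus one. Jensen's formula therefore gives the bound of Craig and Simon \cite{cs}, which is the first inequality in
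\be\label{eq:CS}
 0\le L(z)\le\log\|H-z\|.
\ee

\begin{proposition}\label{prop:slow}
There is a constant $C$, depending only on $d$ and $\chi$, such that the following hold.
\begin{enumerate}
 \item $\|\one_{\R\setminus\mathcal F(\gamma)}(H)\chi_\gamma(Q)\varphi\|^2\le C/P$.
 \item If $\dist(E,\mathcal F(\gamma))\le\gamma\le\eta$, then
 \[
  L(E+\I\eta)-L(E+\I\gamma)\ge\frac1P\log\frac\eta\gamma-C\frac{\log(2P)}{\min_kp_k}.
 \]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take a smooth partition of unity $g_a(E)=g(E/\gamma-a)$, $a\in\Z$, where $g\ge0$ is supported in $[-1,1]$. Put
\[
 u_a(\theta)=\sum_\ell g_a(E_\ell)\chi_\gamma(\nabla E_\ell).
\]
These functions are periodic and $C^1$ on good lines. We have $\sum_a|g_a'|\le C/\gamma$, and $|\partial_kE_\ell|\le\gamma$ wherever $\chi_\gamma(\nabla E_\ell)\ne0$. Together with Theorem~\ref{thm:var} (ii), this gives $u_a\in W^{1,1}(\T^d)$ and $\sum_a\int|\nabla u_a|\le CP^2$.

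Suppose that $g_a(E)\neq0$ for some $E\notin\mathcal F(\gamma)$. Then $u_a$ vanishes outside a set of measure less than $\frac12P^{-3d}$. The H\"older and Sobolev--Poincar\'e inequalities give $\int u_a\le CP^{-3}\int|\nabla u_a|$. By \eqref{eq:fiber}, the left side of (i) is at most the sum of $\int u_a$ over these $a$.

(ii) On a set $G$ of measure at least $\frac12P^{-3d}$, the matrix $H(\theta)$ has an eigenvalue within $3\gamma$ of $E$. Comparing factor by factor, we find that on $G$
\[
 \log|\det(H(\theta)-E-\I\eta)|-\log|\det(H(\theta)-E-\I\gamma)|\ge\log\frac{\eta}{4\gamma}.
\]
A shift of $\theta_k$ by $2\pi/p_k$ conjugates $H(\theta)$ by a unitary. So both determinants are trigonometric polynomials in $p_k\theta_k$ of degree $P/p_k$. Average over $G$ and apply Lemma~\ref{lem:cartan} to each of them.
\end{proof}

\section{Proof of absolutely continuous spectrum}\label{sec:ac}

Let $H_j=\Delta+V^1+\dots+V^j$, with velocities $Q^j=(Q^j_1,\dots,Q^j_d)$, and put $\gamma_j=\eps_{j+1}^{1/6}$. Since $\eps_j$ is nonincreasing and $O(P_j^{-3})$, we have
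\be\label{eq:tails}
 \sum_{i>j}P_i\eps_i^{1/2}\le C\gamma_j^{1/2}P_j^{-1/4},\qquad
 \|H-H_j\|\le C\min(P_{j+1}^{-3},\gamma_jP_j^{-1}).
\ee

\begin{lemma}\label{lem:Q}
The strong limits $Q_k=\lim_jQ_k^j$ exist, and they commute with each other and with $H$. Moreover,
\be\label{eq:avg}
 \frac1t\int_0^t\E^{\I sH}J_k\E^{-\I sH}ds\to Q_k\quad\text{strongly as }t\to\infty,
\ee
and
\be\label{eq:chi}
 \|(\chi_{\gamma_j}(Q)-\chi_{\gamma_j}(Q^j))\varphi\|\le CP_j^{-1/4}.
\ee
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:fast} (ii) to $H_{i-1}$ and $H_i$ with period $p^i$. Taking $f$ affine on $[-2,2]$ gives $\|(Q^i_k-Q^{i-1}_k)\varphi\|\le CP_i\eps_i^{1/2}$. This proves convergence, and the commutation relations pass to the limit.

The function $\chi$ is a difference of two monotone functions. Changing one factor of $\chi_\gamma$ at a time in each fiber, we obtain in the same way
\[
 \|(\chi_\gamma(Q^i)-\chi_\gamma(Q^{i-1}))\varphi\|\le CP_i(\eps_i/\gamma)^{1/2}.
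\]
Summing over $i>j$ with $\gamma=\gamma_j$ proves \eqref{eq:chi}.

Given large $t$, choose $j$ with $P_j^{5/2}\le t<P_{j+1}^{5/2}$. The time averages for $H$ and $H_j$ differ in norm by at most $Ct\|H-H_j\|\le CP_{j+1}^{-1/2}$. Now \eqref{eq:avg} follows from Proposition~\ref{prop:fast} (i).
\end{proof}

Let $\mathcal N=\bigcap_k\ker Q_k$. This subspace reduces $H$.

\begin{proposition}\label{prop:acfast}
The operator $H$ is purely absolutely continuous on $\mathcal N^\perp$.
\end{proposition}

\begin{proof}
Fix $k$, and fix $f$ as in Proposition~\ref{prop:fast} (iii). Let $\mu_j$ be the spectral measure of $H_j$ for $\varphi_j=f(Q_k^j)\varphi$. For continuous $g$ with $|g|\le1$, put $g_s(E)=s^{-1}\int_0^sg(E+u)\,du$. Then $g-g_s$ is the derivative of a function bounded by $s$, so $|\int(g-g_s)\,d\mu_j|\le CP_j^2s$.

Next, $\Lip(g_s)\le2/s$, and Lipschitz functions of Hermitian matrices are Lipschitz, with the same constant, in the Hilbert--Schmidt norm. Applied in each fiber, this gives $\|g_s(H_j)-g_s(H_{j-1})\|\le CP_j^{1/2}\eps_j/s$. Finally, $\|\varphi_j-\varphi_{j-1}\|\le CP_j\eps_j^{1/2}$ by Proposition~\ref{prop:fast} (ii). With $s=P_j^{-9/4}$, we conclude that
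\[
 \Big|\int g\,d\mu_j-\int g\,d\mu_{j-1}\Big|\le C\big(P_j^2s+P_j^{1/2}\eps_j/s+P_j\eps_j^{1/2}\big)\le CP_j^{-1/4}.
\]
So the absolutely continuous measures $\mu_j$ converge in total variation. Their limit is the spectral measure of $H$ for $f(Q_k)\varphi$. As $f$, $k$ and $\varphi$ vary, these vectors span a dense subspace of $\mathcal N^\perp$.
\end{proof}

\begin{proposition}\label{prop:kernel}
Under either (a) or (b), we have $\mathcal N=\{0\}$.
\end{proposition}

Let $\Pi$ be the projection onto $\mathcal N$. Then $\Pi=\Pi\chi_\gamma(Q)$ for all $\gamma$, and we have to show $\Pi\varphi=0$.

\begin{proof}[Proof of Proposition~\ref{prop:kernel} under (a)]
After finitely many steps, the bounded periods are constant. A Floquet transform in these directions writes $H$ as a direct integral of operators in fewer dimensions, with matrix potentials and the same $P_j$. By \eqref{eq:avg}, the velocities in the remaining directions decompose accordingly. So we may assume that
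\be\label{eq:bal}
 \sum_j\frac{\log(2P_j)}{\min_kp^j_k}<\infty.
\ee

Let $\mathcal F_j$ be the set $\mathcal F(\gamma_j)$ for $H_j$, and let $\Omega_j=\{E:\dist(E,\mathcal F_j)>\gamma_j\}$. We use the following theorem of Bhatia, Davis and McIntosh \cite{bdm}: for bounded self-adjoint $A,B$ and Borel sets $X,Y$, one has $\|\one_X(A)\one_Y(B)\|\le C\|A-B\|/\dist(X,Y)$ with an absolute constant. By \eqref{eq:tails}, it gives $\|\one_{\Omega_j}(H)\one_{\mathcal F_j}(H_j)\|\le C/P_j$. Combining this with \eqref{eq:chi} and Proposition~\ref{prop:slow} (i), we get
\[
 \|\one_{\Omega_j}(H)\Pi\varphi\|\le\|\one_{\Omega_j}(H)\chi_{\gamma_j}(Q^j)\varphi\|+CP_j^{-1/4}\le CP_j^{-1/4}.
\]
Suppose that $\Pi\varphi\ne0$. The Borel--Cantelli lemma, applied to its spectral measure, yields an energy $E$ with $\dist(E,\mathcal F_j)\le\gamma_j$ for all large $j$.

Let $L_j$ be the function $L$ for $H_j$, and put $a_j=L_j(E+\I\gamma_j)\ge0$. By Weyl's inequality for the eigenvalues of the fibers,
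\[
 |L_j(E+\I\gamma_{j-1})-a_{j-1}|\le\|V^j\|_\infty/\gamma_{j-1}\le C\eps_j^{5/6}.
\]
Proposition~\ref{prop:slow} (ii) with $\eta=\gamma_{j-1}$ now gives, for large $j$,
\[
 a_{j-1}-a_j\ge\frac1{P_j}\log\frac{\gamma_{j-1}}{\gamma_j}-C\frac{\log(2P_j)}{\min_kp^j_k}-C\eps_j^{5/6}.
\]
The last two terms are summable and $a_j\ge0$. Hence $\sum_jP_j^{-1}\log(\gamma_{j-1}/\gamma_j)<\infty$. Since $\sum_{i\ge j}P_i^{-1}\le2P_j^{-1}$, it follows that $\sum_jP_j^{-1}\log(1/\gamma_j)<\infty$. This contradicts \eqref{eq:div}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel} under (b)]
Choose a subsequence of $j$ along which the upper limit in (b) is attained and one fixed direction $k$ has $p^j_k\ge P_j^{1/d}$. Freezing the other components of $\theta$ turns $H_j$ into a one-dimensional periodic operator with a matrix potential and the same $P_j$. If this operator had a flat energy $E\in\mathcal F(\gamma_j)$, then Proposition~\ref{prop:slow} (ii) with $\eta=1$ and \eqref{eq:CS} would give
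\[
 P_j^{-1}\log(1/\gamma_j)\le\log(4d+2\|V\|_\infty+1)+o(1),
\]
uniformly in the frozen variables. For large $j$ this contradicts (b), so there are no flat energies. Proposition~\ref{prop:slow} (i), integrated over the frozen variables, gives $\|\chi(Q^j_k/\gamma_j)\varphi\|^2\le C/P_j$. By \eqref{eq:chi}, $\Pi\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ac} and \ref{thm:ball}]
Theorem~\ref{thm:ac} follows from Propositions~\ref{prop:acfast} and \ref{prop:kernel}. For Theorem~\ref{thm:ball}, use also \eqref{eq:avg} and the identity $\E^{\I tH}X_k\E^{-\I tH}=X_k+\int_0^t\E^{\I sH}J_k\E^{-\I sH}ds$.
\end{proof}

\section{Eigenvalues when the series converges}\label{sec:sharp}

We prove Theorem~\ref{thm:sharp}, using the Schur complements and the norms $\|\cdot\|_{(\kappa)}$ of Appendix~\ref{app:schur}. Replacing $\eps_j$ by $c2^{-j}\eps_j$, we may assume that $1\ge\eps_j\to0$.

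Let $r_0\ge r_1\ge\dots>0$ tend to zero. Define $w^j:\Z\to\R$ by $w^j(2^jm)=r_j\sin(\pi m/2)$ for $m\in\Z$, and $w^j=0$ off $2^j\Z$. It has period $2^{j+2}$. Put $w_j=w^0+\dots+w^{j-1}$ and $w=\lim w_j$. Then $w_j$ is odd about every point of $2^j\Z$.

\begin{lemma}\label{lem:fold}
Let $\kappa\ge\sum_{j\ge0}2^{-j}\log(2^{j+5}r_j/r_{j+1})$. Let $S(u)$ be operators on $\ell^2(\Z;\C^N)$ depending analytically on $u\in\ell^\infty(\Z;\C)$, $\|u\|_\infty\le r_0$. Assume the following.
\begin{enumerate}
 \item For some invertible block diagonal $\sigma$, we have $\|\sigma^{-1}S(u)-u\|_{(\kappa)}\le r_0/4$.
 \item The Schur complement of $S(w_j)$ onto $2^j\Z$, if it exists, has zero diagonal blocks.
\end{enumerate}
Then $S(w)$ has a nontrivial kernel.
\end{lemma}

\begin{proof}
We may replace $S$ by $\sigma^{-1}S$. Put $q_j=2^{-j-5}r_{j+1}/r_j$, $\kappa_0=\kappa$ and $\kappa_{j+1}=\kappa_j-2^{-j}\log(1/q_j)\ge0$. Put also $\alpha_0=\frac14$ and $\alpha_{j+1}=\alpha_j+3\cdot2^{-j-5}<\frac12$. We claim that, for $u$ supported on $2^j\Z$ with $\|u\|_\infty\le r_j$, the Schur complement of $S(w_j+u)$ onto $2^j\Z$ exists and has the form
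\[
 u+R_j(u),\qquad\|R_j(u)\|_{(\kappa_j)}\le\alpha_jr_j,
\]
with $R_j$ analytic. For $j=0$ this is (i).

Assume the claim for $j$. Take $u=w^j+u'$, where $u'$ is supported on $2^{j+1}\Z$ and $\|u'\|_\infty\le r_j$. Split $R=R_j(u)$ into blocks according to $2^{j+1}\Z$ and its complement in $2^j\Z$. On the complement $|w^j|=r_j$, so $\|(w^j+R_{22})^{-1}\|_{(\kappa_j)}\le2/r_j$. Thus
\[
 R_{j+1}(u')=R_{11}-R_{12}(w^j+R_{22})^{-1}R_{21}
\]
exists, and its $(\kappa_j)$-norm is at most $r_j$.

For a matrix on $2^j\Z$ with zero diagonal blocks, passing from $\kappa_j$ to $\kappa_{j+1}$ gains a factor $q_j$. This applies to $R_{12}$ and $R_{21}$, and by (ii) to $R_{j+1}(0)$. Hence
\[
 \|R_{j+1}(u')\|_{(\kappa_{j+1})}\le(\alpha_j+q_j)r_j,\qquad\|R_{j+1}(0)\|_{(\kappa_{j+1})}\le q_jr_j.
\]
For $\|u'\|_\infty\le r_{j+1}$, the Schwarz lemma now gives
\[
 \|R_{j+1}(u')\|_{(\kappa_{j+1})}\le q_jr_j+(\alpha_j+2q_j)r_{j+1}\le\alpha_{j+1}r_{j+1}.
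\]
This proves the claim.

The extension operator of step $j$ has norm at most $1+q_j$. Let $\psi_j$ be the extension, for $S(w_j)$ and from $2^j\Z$, of a fixed basis vector at the origin. Then $\psi_j$ is bounded and $\|S(w_j)\psi_j\|\le r_j\to0$. We conclude by (S5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} for $d=1$]
Take $S(u)=\Delta+u$ and $r_j=\lambda\eps_{j+2}$. The lower bound for $\kappa$ is finite and independent of $\lambda$, so (i) holds for large $\lambda$. For $n\in2^j\Z$, the map $\psi(x)\mapsto(-1)^x\psi(2n-x)$ anticommutes with $S(w_j)$, which gives (ii).
\end{proof}

For $d\ge2$, we need a zero mode for an open set of transverse quasi-momenta. We protect it by a particle--hole symmetry, in the manner of the end modes of Kitaev's chain \cite{ki}. We take $V(n)=v(n_1,n_2+\dots+n_d)$ with $v:\Z\times\Z_8\to\R$. After a Floquet transform in $n_2,\dots,n_d$, each fiber contains as a direct summand the operator
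\[
 H_\zeta\psi(x,y)=\psi(x+1,y)+\psi(x-1,y)+\zeta\psi(x,y+1)+\bar\zeta\psi(x,y-1)+v(x,y)\psi(x,y),
\]
where $\zeta=\sum_{k\ge2}\E^{\I\theta_k}$. It suffices to make $0$ an eigenvalue of $H_\zeta$ for all $\zeta$ near $d-1$ \cite[Theorem~XIII.85]{rs}. If $v$ is real and odd in $y$, then $H_\zeta$ anticommutes with
\[
 \mathcal C\psi(x,y)=(-1)^{x+y}\overline{\psi(x,-y)}.
\]

Let $\ell=2^{j_0}\ge8$. Let $B_0\subset\Z$ be symmetric about every point of $\ell\Z$, with $B_0\cap[0,\ell]$ consisting of the integers congruent to $1$ or $2$ modulo $4$. Let $B_4=B_0+\ell$. Define $v_0$ to be odd in $y$, equal to $1$ on $(B_0\times\{1\})\cup(B_4\times\{3\})$, and equal to a large number $\Lambda$ on the rest of the rows $y=1,2,3$. In particular, $v_0=0$ on the rows $y=0,4$.

For $a\in\{0,4\}$, the set $B_a$ consists of pairs $\{x,x+1\}$. Its complement consists of intervals of length two, and one interval of length one or three centered at each $n\ell$. At each $n\ell$, both lengths occur, one for each $a$. Let $e_{n,a}$ be the vector $(1)$, respectively $(1,0,-1)/\sqrt2$, on the interval centered at $(n\ell,a)$. Of the two vectors $e_{n,0}$ and $e_{n,4}$, the first kind is even and the second kind is odd, both under $\mathcal C$ and under the reflection about $x=n\ell$. We identify the closed span $\mathcal K$ of all $e_{n,a}$ with $\ell^2(\Z;\C^2)$. Finally, put
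\[
 W_n=\sum_{s,s'=\pm1}ss'\,\one_{\{(n\ell+2s,\,2s')\}},\qquad W(u)=\sum_nu_nW_n.
\]

\begin{lemma}\label{lem:base}
There are $\Lambda$, $C$ and a neighborhood of $d-1$, all independent of $\ell$, such that the following hold for $v=v_0$ and $\zeta$ in this neighborhood.
\begin{enumerate}
 \item The compression of $H_\zeta$ to $\mathcal K^\perp$ has an inverse of $(2)$-norm at most $C$, with distance measured in $x$.
 \item If $U$ is the extension operator from $\mathcal K$, the matrices $\sigma_n=(\spr{Ue_{n,a}}{W_nUe_{n,a'}})_{a,a'}$ satisfy $\|\sigma_n^{-1}\|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $\zeta=d-1$. Once $\Lambda$ is fixed, nearby $\zeta$ are covered by (S2).

First delete the sites where $|v_0|=\Lambda$. What remains are the blocks $\{x,x+1\}\times\{a-1,a,a+1\}$ over the pairs in $B_a$, joined along their middle rows by the intervals above. Let $\tau$ exchange the two columns of a block. Listing the rows with potential $1,0,-1$ in this order, the block matrix is
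\[
 \begin{pmatrix}\tau+1&\zeta&0\\ \zeta&\tau&\zeta\\0&\zeta&\tau-1\end{pmatrix}.
\]
It is invertible, as one sees on the eigenspaces $\tau=\pm1$. Its inverse maps $(0,f,0)$ to $(2\zeta)^{-1}((1-\tau)f,0,(1+\tau)f)$, whose middle row vanishes. So eliminating the blocks leaves exactly the direct sum of the adjacency matrices of the intervals. This direct sum has kernel $\mathcal K$. It follows that the compression to $\mathcal K^\perp$ has an inverse whose range and entries are bounded independently of $\ell$. By (S3), we get (i) for large $\Lambda$.

The same formula shows that, with the sites deleted, the extension of $e_{n,0}$ is nonzero at $(n\ell+2,1)$ and vanishes in row $3$. Likewise, that of $e_{n,4}$ is nonzero at $(n\ell+2,3)$ and vanishes in row $1$. For finite $\Lambda$, (S3) and the equation at the site $(n\ell+2,2)$ therefore give
\[
 Ue_{n,a}(n\ell+2,2)=c_{n,a}\Lambda^{-1}+O(\Lambda^{-2}),
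\]
where $|c_{n,a}|$ is bounded below. By (S4), the squares of the two real functions $Ue_{n,a}$ are even in $x-n\ell$ and in $y$, while their product is odd in both. Hence $\sigma_n$ has zero diagonal, and its off-diagonal entries equal $4c_{n,0}c_{n,4}\Lambda^{-2}+O(\Lambda^{-3})$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} for $d\ge2$]
Put $r_j=\eps_{j+j_0+2}$. Let $S(u)$ be the Schur complement onto $\mathcal K$ of $H_\zeta$ with $v=v_0+W(u)$. It exists for $\|u\|_\infty\le r_0$ once $j_0$ is large.

For $u=w_j$, the potential is odd in $y$, and it is even about $x=n\ell$ for each $n\in2^j\Z$. Consider the diagonal block at $n$ of the further Schur complement onto $2^j\Z$. Its diagonal entries vanish because of $\mathcal C$. Its off-diagonal entries vanish because $e_{n,0}$ and $e_{n,4}$ have opposite parity. This is hypothesis (ii) of Lemma~\ref{lem:fold}.

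By (S2), $S(u)=S(0)+U^*W(u)U+O(\|u\|_\infty^2)$ in the norm with weight $\E^{2|x-x'|}$. In the norm with weight $\E^{|x-x'|}=\E^{\ell|n-n'|}$, the matrix $S(0)$ is $O(\E^{-\ell})$, since its diagonal blocks vanish. In the same norm, $U^*W(u)U$ differs from $\operatorname{diag}(u_n\sigma_n)$ by $O(\E^{-\ell})$. So, with $\sigma=\operatorname{diag}(\sigma_n)$,
\[
 \|\sigma^{-1}S(u)-u\|_{(\ell)}\le C(\E^{-\ell}+r_0^2).
\]
As $j_0\to\infty$, we have $r_0\to0$. Convergence of $\sum2^{-j}\log(1/\eps_j)$ implies that $\log(1/r_0)$ and $\sum_j2^{-j}\log(2^{j+5}r_j/r_{j+1})$ are both $o(\ell)$. For large $j_0$, Lemma~\ref{lem:fold} therefore applies with $\kappa=\ell$. Thus $0$ is an eigenvalue of $H_\zeta$ for $v=v_0+W(w)$ and all $\zeta$ near $d-1$. Finally, $v_0$ has period $2^{j_0+1}$ in $x$, and $W(w^j)$ has period $2^{j+j_0+2}$ and norm $\eps_{j+j_0+2}$.
\end{proof}

\section{Eigenvalues for cubic periods}\label{sec:cubic}

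We prove Theorem~\ref{thm:cubic}. The plan is to tune the potential so that the effective hopping between the sites of a sublattice cancels up to a distance much larger than the period. The construction is in the spirit of the perturbative gadgets of Hamiltonian complexity \cite{ot}. In this section $p$ is an integer. Let $\mathcal B(p,L,\kappa)$ be the open unit ball, for $\|\cdot\|_{(\kappa)}$, of the complex symmetric matrices on $p\Z^d$ with $A(x,y)=0$ for $|x-y|>L$.

\begin{definition}
A \emph{$(p,L,\kappa,\eta)$-family} is a bounded analytic map $\Phi:\mathcal B(p,L,\kappa)\to\ell^\infty(\Z^d)$ with the following properties. It maps real matrices to real potentials and commutes with translations by $p\Z^d$. The Schur complement of $\Delta+\Phi(A)$ onto $p\Z^d$ exists and equals $\rho\,(A+T(A))$, where $\rho\in(0,1]$ is a constant, $T$ is analytic, and $\|T(A)\|_{(\kappa)}\le\eta$. We denote by $u(\Phi)$ the supremum of the norms of the extension operators.
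\end{definition}

Note that $\Phi(0)$ is real and has period $p$ in each direction.

\begin{lemma}\label{lem:start}
For $d\ge2$ and every $R$, there are a power of two $p$ and a $(p,Rp,2,\frac1{10})$-family $\Phi$ with $u(\Phi)<\infty$.
\end{lemma}

\begin{proof}
Choose a polygonal arc $\omega\subset\R^d$ starting at $0$, with edges parallel to the axes and dyadic rational vertices, that has two properties. First, its projection to $\R^d/\Z^d$ is injective except at finitely many double points, where two edges cross in their interiors. Second, $\omega$ meets $\omega+m$ for all $m\in\Z^d$ with $0<|m|\le R$. To find $\omega$, place disjoint small crosses in the torus, one for each $m$. Lift the two bars of each cross so that their centers differ by $m$, and join $0$ and all the bars by staircase paths in general position.

Dilate by a power of two $p$ so that all vertices and double points lie in $16\Z^d$. Let $Y$ be the set of lattice points on the \emph{wires} $x+p\omega$, $x\in\Gamma=p\Z^d$, modified periodically as follows. In coordinates centered at a crossing and in its plane, replace the part of $Y$ in $[-3,3]^2$ by $\{-1,0,1\}^2\setminus\{(0,-1)\}$, together with the arm $\{(2,1),(3,1),(3,0)\}$ and its three rotations by right angles.

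Call a site even or odd according to its coordinate sum. Let $B$ be the adjacency matrix from the even to the odd sites of $Y$. Away from the $3\times3$ squares, each row of $B$ is the sum of the values at two consecutive even sites of a wire. The three rows inside a square are equivalent, by row operations, to
\[
 \psi(1,1)-\psi(-1,-1),\qquad\psi(1,-1)-\psi(-1,1),\qquad\psi(0,0)+\psi(1,1)+\psi(1,-1).
\]
So $B\psi=f$ with prescribed $\psi|_\Gamma$ has a unique solution, found by proceeding along each wire. That is, the restriction $B_0$ of $B$ to the even sites outside $\Gamma$ has an inverse of finite range. Let $F\phi$ be the solution with $f=0$ and $\psi|_\Gamma=\phi$. At the center of a crossing of the wires from $x$ and $y$, its value is $\pm\phi(x)\pm\phi(y)$.

Let $w$ be a bounded potential on the even sites of $Y$, and restrict $\Delta+w$ to $Y$. The block off $\Gamma$ is $\big(\begin{smallmatrix}w&B_0^T\\B_0&0\end{smallmatrix}\big)$, which has an inverse of finite range. The Schur complement onto $\Gamma$ is $F^TwF$. For each pair $x\neq y$ in $\Gamma$ with $|x-y|\le Rp$, select one crossing of their wires in a translation invariant way. Given $A$, put $w=\pm A(x,y)$ at its center, with the sign that produces the entry $A(x,y)$. Then choose $w$ on $\Gamma$ to produce the diagonal of $A$, and put $w=0$ elsewhere. This defines a bounded linear map $A\mapsto w$ with $F^TwF=A$. Let $\Phi(A)=w$ on $Y$ and $\Phi(A)=\Lambda$ off $Y$. By (S3), the error is $O(1/\Lambda)$, so a large $\Lambda$ works.
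\end{proof}

The next lemma trades a little range and decay for a very small error.

\begin{lemma}\label{lem:clean}
Let $\Phi$ be a $(p,2L,\kappa,\frac1{10})$-family, $0<\sigma<\kappa$, and $s=\E^{-\sigma L/2}$. There is a $(p,L,\kappa-\sigma,s)$-family $\Psi$ whose image lies in that of $\Phi$ and has at most $2s$ times its diameter.
\end{lemma}

\begin{proof}
Let $\pi$ be truncation to range $2L$. For $B\in\frac14\mathcal B(p,2L,\kappa)$, the map $A\mapsto B-\pi T(A)$ preserves the closed ball of radius $\frac12$. By Cauchy's estimate, it is a contraction there. Its fixed point $A(B)$ is analytic in $B$, real for real $B$, and commutes with translations. The Schur complement for $\Phi(A(B))$ is $\rho(B+(1-\pi)T(A(B)))$, and $\|(1-\pi)T\|_{(\kappa-\sigma)}\le\E^{-2\sigma L}/10$.

For $A'\in\mathcal B(p,L,\kappa-\sigma)$, put $B=\frac14s\E^{-\sigma L}A'$ and $\Psi(A')=\Phi(A(B))$. The new error is at most $\E^{-\sigma L}/s=s$. Since $\|B\|_{(\kappa)}<s/4$, the bound on the diameter follows from the Schwarz lemma.
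\end{proof}

A small error, in turn, lets us multiply the period by $M$ and the range by a multiple of $M^2$.

\begin{lemma}\label{lem:extend}
Let $d\ge2$ and $M=8q$ with $q\in\mathbb N$. There is $C_*=C_*(d,M)$ with the following property. Let $\Psi$ be a $(p,L,\kappa,\E^{-C_*p})$-family with $1\le\kappa\le2$ and $L\ge C_*p$. Then there is a $(Mp,q^2L/(2d),\kappa,\frac1{10})$-family $\Phi$ whose image lies in that of $\Psi$, and $u(\Phi)\le(1+C_*\E^{-p})u(\Psi)$.
\end{lemma}

\begin{proof}
Constants below depend only on $d$ and $M$. Let $\mathcal A\subset\Z^d$ be the union of
\[
 \mathcal A_1=\Z^d\cap\big([-q^2,q^2]\times\{0\}\times[-q,q]^{d-2}\big)
\]
and the set $\mathcal A_2$ of integer points of $\{0\}\times[-q^2,q^2]^{d-1}$ with at most one coordinate not divisible by $q$. Then $\#\mathcal A\le d3^{d-1}q^d\le M^d$. Each $a\in\mathcal A\setminus\{0\}$ has a neighbor $a^-\in\mathcal A$ with $|a^-|=|a|-1$, and a choice of these makes $\mathcal A$ a tree. Division with remainder writes each integer point $\mu\in[-q^2,q^2]^d$ as $a-b$ with $a,b\in\mathcal A$ and $|a|+|b|=|\mu|$.

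Put $\Gamma=p\Z^d$, $\Gamma'=M\Gamma$ and $h=L/(2d)$. Choose points $x_a\in\Gamma$, distinct modulo $\Gamma'$, with $x_0=0$ and $|x_a-ha|\le dMp$. For $C_*\ge4dM$, we have $|x_a-x_{a^-}|\le L$. Let $\lambda_a$ be the sum of these edge lengths along the path from $0$ to $a$, so that $\lambda_a\le h|a|+Cp$. Given $m\in\Gamma'$ with $|m|\le q^2h$, round $m/h$ toward zero and decompose the result as $a-b$. Then
\be\label{eq:route}
 |m-x_a+x_b|\le L,\qquad\lambda_a+\lambda_b+|m-x_a+x_b|\le|m|+Cp.
\ee
Fix such a pair $(a,b)$ for each $m$, using $(b,a)$ for $-m$ and $(0,0)$ for $m=0$.

Define a matrix $N$ on $\Gamma$ by $N(x+x_a,x+x_{a^-})=\E^{-\kappa|x_a-x_{a^-}|}$ for $x\in\Gamma'$ and $a\ne0$, all other entries being zero. It is nilpotent of bounded order and $\|N\|_{(\kappa)}\le2d$. Hence $G=(1-N)^{-1}$ satisfies $\|G\|_{(\kappa)}\le C$, and
\[
 G\delta_x=\sum_a\E^{-\kappa\lambda_a}\delta_{x+x_a},\qquad x\in\Gamma'.
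\]
Let $\Pi$ be the projection onto $\Gamma\setminus\Gamma'$ and put $D=(1-N)^T\Pi(1-N)$. Then $G^TDG=\Pi$. Each row of $N$ has at most one nonzero entry, so $D$ has range at most $L$.

For $B\in\mathcal B(Mp,q^2h,\kappa)$, define $\tilde B$ on $\Gamma$ by
\[
 \tilde B(x+x_a,y+x_b)=\E^{\kappa(\lambda_a+\lambda_b)}B(x,y),
\]
where $(a,b)$ is the pair for $y-x$ and all other entries are zero. By \eqref{eq:route}, $\tilde B$ is symmetric, has range at most $L$, and satisfies $\|\tilde B\|_{(\kappa)}\le\E^{C_1p}$. The $\Gamma'$-block of $G^T\tilde BG$ is exactly $B$. Put
\[
 \Phi(B)=\Psi\big(c(D+s\tilde B)\big),\qquad s=\E^{-C_*p/2},\quad c=(\|D\|_{(\kappa)}+2)^{-1}.
\]
Let $S$ be the Schur complement onto $\Gamma$ for this potential. Then
\[
 G^TSG=\rho c\,\big(\Pi+sG^T\tilde BG+O(s^2)\big)
\]
in the $(\kappa)$-norm. The matrix $G$ is block triangular and does not change the $\Gamma'$-component of a vector. Hence $S$ and $G^TSG$ have the same Schur complement onto $\Gamma'$. It equals $\rho cs\,(B+O(s\E^{2C_1p}))$, and the error is at most $\frac1{10}$ for large $C_*$.

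The extension operator of $S$ from $\Gamma'$ is $G$ times that of $G^TSG$, so its $(\kappa)$-norm is at most $C$. It differs from the inclusion only in entries at distance at least $p$. Thus its operator norm is at most $1+C\E^{-p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
We may assume $\alpha\ge1$. Choose a power of two $M$ with $M^{2-\alpha}>512d$. Let $\Phi_0$ and $p_0$ be given by Lemma~\ref{lem:start} with $R=8C_*$. Put
\[
 p_j=M^jp_0,\qquad L_j=\frac{Rp_0}2\Big(\frac{M^2}{256d}\Big)^j,\qquad\sigma_j=2^{-j-1},\qquad\kappa_j=1+2^{-j}.
\]
Then $\sigma_jL_j\ge2C_*p_j$ and $\sigma_jL_j/p_{j+1}^\alpha\to\infty$. Applying Lemmas~\ref{lem:clean} and \ref{lem:extend} alternately, we obtain $(p_j,2L_j,\kappa_j,\frac1{10})$-families $\Phi_j$ and $(p_j,L_j,\kappa_{j+1},s_j)$-families $\Psi_j$, where $s_j=\E^{-\sigma_jL_j/2}$. Their images are nested and $u(\Psi_j)$ is bounded.

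The potential $V_j=\Psi_j(0)$ is real and has period $p_j$, which is a power of two. Both $V_j$ and $V_{j+1}$ lie in the image of $\Psi_j$, so
\[
 \|V_{j+1}-V_j\|_\infty\le Cs_j=O(\exp(-p_{j+1}^\alpha)).
\]
Thus $V=\lim V_j$ has the required form, with the components for all other powers of two equal to zero. The extensions $\psi_j$ of $\delta_0$ from $p_j\Z^d$ are bounded, and they satisfy $\psi_j(0)=1$ and $\|(\Delta+V_j)\psi_j\|\le s_j$. By (S5), $0$ is an eigenvalue of $\Delta+V$.
\end{proof}

\appendix

\section{A Cartan-type estimate}

The following standard bound plays the role that Cartan's estimate has in \cite{kr}.

\begin{lemma}\label{lem:cartan}
Let $F$ be a function on $\T^d$ without zeros which, for each $k$, is a trigonometric polynomial in $p_k\theta_k$ of degree at most $m$. Put $u=\log|F|$ and $\bar u=\int u$. There is an absolute constant $C$ such that every set $G$ of positive measure satisfies
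\[
 \frac1{|G|}\int_G|u-\bar u|\,d\theta\le4dm\log\frac C{|G|}.
\]
\end{lemma}

\begin{proof}
Let $M_k$ denote averaging in $\theta_k$. As a function of $\theta_k$, the difference $u-M_ku$ is a sum of at most $2m$ terms $l=\log|1-a\E^{\pm\I p_k\theta_k}|$ with $|a|\le1$. Each satisfies $\int\E^{|l|/2}d\theta_k\le C$. H\"older's inequality gives $\int\exp(|u-M_ku|/(4m))\le C$. Since $u-\bar u=\sum_kM_1\cdots M_{k-1}(u-M_ku)$, convexity gives $\int\exp(|u-\bar u|/(4dm))\le C$. Now apply Jensen's inequality on $G$.
\end{proof}

\section{Schur complements}\label{app:schur}

For a matrix $A$, possibly with block entries, and $\kappa\ge0$, let $\|A\|_{(\kappa)}$ be the supremum of the row and column sums of $\E^{\kappa|x-y|}\|A(x,y)\|$. This norm is submultiplicative and dominates the operator norm. Given an orthogonal splitting with $A_{22}$ invertible, the \emph{Schur complement} onto the first summand and the \emph{extension operator} are
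\[
 S=A_{11}-A_{12}A_{22}^{-1}A_{21},\qquad U\phi=(\phi,-A_{22}^{-1}A_{21}\phi).
\]
We use the following elementary facts.
\begin{enumerate}
 \item[(S1)] We have $AU\phi=(S\phi,0)$. Taking the complement in two steps gives the same $S$, and the extension operators compose.
 \item[(S2)] Suppose that $A$ and $A_{22}^{-1}$ have $(\kappa)$-norm at most $C_0$. By the Neumann series, the inverse block, $S$ and $U$ for $A+W$ are analytic in $W$ for small $\|W\|_{(\kappa)}$, with bounds depending only on $C_0$. If $A$ is self-adjoint, the new complement is $S+U^*WU+O(\|W\|_{(\kappa)}^2)$.
 \item[(S3)] Let $A$ be a Schr\"odinger operator whose potential has modulus $\Lambda$ on a set $Z$ of sites in the second summand. Suppose that the restriction of $A$ to the complement of $Z$ satisfies the bounds in (S2). Eliminating $Z$ first changes this restriction by $O(1/\Lambda)$. So for large $\Lambda$, the inverse block, $S$ and $U$ for $A$ differ from those of the restriction by $O(1/\Lambda)$ in the $(\kappa)$-norm.
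 \item[(S4)] A unitary or antiunitary map that preserves the splitting and commutes or anticommutes with $A$ does the same with $S$, and it commutes with $U$.
 \item[(S5)] Suppose that $A_j\to A$ in norm and $A_j\psi_j\to0$, where $\psi_j$ is bounded and one fixed coordinate of $\psi_j$ equals $1$. Then any weak limit point of $\psi_j$ is a nonzero vector in $\ker A$.
\end{enumerate}

\end{document}
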